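\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amssymb, mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\leg}{\Lambda}
\newcommand{\df}{\partial}
\newcommand{\aug}{\varepsilon}
\newcommand{\Aug}{\mathcal{A}\mathsf{ug}}
\newcommand{\ff}{\mathbb{F}_2}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcm}{\mathcal{M}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

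\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[A Trace Formula for Relative CY Structures]{A Trace Formula for Weak Relative Calabi-Yau Structures on Augmentation Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Sabloff proved that the projection from the augmentation category of a Legendrian knot to its circle category has a weak right relative Calabi-Yau structure of dimension $2$. We give a short proof of this theorem. For a front in plat position, the required Hochschild class is the trace of an explicit matrix. Its non-degeneracy follows from solving one linear recursion twice, first from the left cusps and then from the right cusps. No earlier form of duality is assumed.
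\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and Goals}

The augmentations of the Chekanov-Eliashberg differential graded algebra (DGA) of a Legendrian knot $\leg \subset \mathbb{R}^3$ are the objects of a unital $A_\infty$ category $\Aug_+(\leg)$ \cite{nrssz}. Its morphism complexes behave like cochains on a surface bounded by $\leg$. In particular, they satisfy an analogue of Poincar\'e-Lefschetz duality, which was found by Sabloff \cite{sab} and extended in \cite{bc, ees, nrssz}. Ma and Sabloff \cite{ms} upgraded this duality to a weak relative Calabi-Yau (CY) structure in the sense of Brav and Dyckerhoff \cite{bd}, which takes all of the $A_\infty$ operations into account.

The proof in \cite{ms} obtains a bimodule quasi-isomorphism from parallel copies of a separated $2$-copy of $\leg$. It classifies thin and thick disks in these links, checks a bimodule homotopy case by case, and then passes to homotopy inverses in order to extract a Hochschild class. Our goal is to reach the same theorem by writing the Hochschild class down at the outset. With the class in hand, what remains is a statement about finite-dimensional chain complexes.

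\subsection{Results}

The morphisms of $\Aug_+(\leg)$ are spanned by the Reeb chords of $\leg$ and the critical points of a perturbing Morse function. Dividing out the chords gives the circle category $\mcc(\leg)$.

\begin{thm}[{\cite[Theorem 1.1]{ms}}] \label{thm:main}
For every Legendrian knot $\leg$ in the standard contact $\mathbb{R}^3$, the projection $\pi: \Aug_+(\leg) \to \mcc(\leg)$ of $A_\infty$ categories over $\ff$ has a weak right relative Calabi-Yau structure of dimension $2$.
\end{thm}

The Lagrangian diagram of $\leg$ is arbitrary, and the Morse function may have any number of critical points.

The idea of the proof is as follows. A noncommutative $1$-form on a slight extension of the Chekanov-Eliashberg DGA defines a functional on Hochschild chains. The CY structure of the circle category is the form $\sigma = \sum t_i^{-1}dt_i$, where the $t_i$ are the base point generators, and we need a form $\phi$ with $\df\phi = \sigma$. A plat front determines an invertible matrix $M$, a product with one factor for each crossing and one for the right cusps, such that $\tr(M^{-1}dM) = \sigma$. The cusps supply a contracting homotopy $K$, and the solution is
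\begin{equation} \label{eq:intro}
\phi = \tr\bigl(KM^{-1}(dM + K\,dY\,M)\bigr),
\end{equation}
where $Y$ is a diagonal matrix listing the minima of the Morse function. To see that $\phi$ is non-degenerate, we factor the resulting duality map through the space of solutions of a linear recursion. One factor solves the recursion from left to right, and the other from right to left.

We use three facts from contact topology: the invariance of the DGA (Theorem~\ref{thm:invariance}), the formula that defines $\Aug_+(\leg)$ in terms of the DGA (Proposition~\ref{prop:copy}), and the description of the differential of a plat (Proposition~\ref{prop:plat}). None of these concerns duality, and the linear duality theorem comes out as a corollary.

Several other approaches should be compared with this one. Chen \cite{chen} constructs the duality quasi-isomorphism of bimodules over any commutative ring using Legendrian symplectic field theory, and conjectures a recipe for an explicit relative CY structure. Legout \cite{legout} proves a CY property for the DGA of a displaceable Legendrian sphere, and Kuo and Li \cite{kl} obtain a strong relative CY structure for microlocal sheaves. Closest to our argument is that of Gorsky and Haiden \cite{gh}, who also work with fronts and with acyclic complexes carrying flags. They pass to a dg model of $\Aug_+(\leg)$ provided by \cite{nrssz} and glue CY structures on $2$-spans attached to elementary tangles. Their result covers tangles and other fields, which we do not treat. On the other hand, we need neither the equivalence with a dg model nor a gluing theorem.

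Some of our tools are borrowed. The crossing matrices are K\'alm\'an's path matrices \cite{kalman}. The matrices of partial disks come from Sivek's bordered algebra \cite{sivek}, and after augmentation they form Morse complex sequences \cite{henry}. Cyclic $1$-forms as a model for the dual Hochschild complex appear in \cite{ks}. Fuchs and Rutherford \cite{fr} earlier explained linear duality from the front, by Alexander duality for generating families. Finally, the sum of traces in \eqref{eq:beta} resembles the $2$-form on braid varieties \cite{cggs, mellit}.

\subsection{Plan of the Paper}

Section~\ref{sec:dga} describes the augmentation category in terms of a single DGA. Section~\ref{sec:cy} recalls weak relative CY structures and reduces Theorem~\ref{thm:main} to finding a suitable $1$-form for one diagram of $\leg$. Section~\ref{sec:plat} puts the DGA of a plat into matrix form. Section~\ref{sec:proof} constructs the $1$-form and proves that it is non-degenerate.

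\section{DGAs and Augmentation Categories}
\label{sec:dga}

This section fixes notation and rewrites the definition of $\Aug_+(\leg)$ in a form suited to computation. Coefficients lie in $\ff$, and gradings lie in $\mathbb{Z}/2r(\leg)$, where $r(\leg)$ is the rotation number.

\subsection{The Chekanov-Eliashberg Algebra}

Orient $\leg$ and choose $\ell \geq 1$ base points. They cut $\leg$ into arcs, which we label by $\mathbb{Z}/\ell$ so that the $i$th base point leads from arc $i-1$ to arc $i$. The Chekanov-Eliashberg DGA $(\mca, \df_\leg)$ is freely generated by the Reeb chords of $\leg$ and by invertible elements $t_1, \ldots, t_\ell$ of degree $0$. We have $\df_\leg t_i = 0$, and $\df_\leg a$ is the sum of the boundary words of the immersed disks whose only positive corner is at $a$; see \cite{chv, en, nrssz}. An \dfn{augmentation} is a graded DGA map $\aug: \mca \to \ff$. Necessarily $\aug(t_i) = 1$.

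For a chord $a$, let $o(a)$ and $\upsilon(a)$ be the arcs containing its overcrossing and its undercrossing. Put $o(t_i) = \upsilon(t_i^{-1}) = i-1$ and $\upsilon(t_i) = o(t_i^{-1}) = i$. If each letter $g$ is regarded as an arrow from $o(g)$ to $\upsilon(g)$, then every word in $\df_\leg a$ is a path from $o(a)$ to $\upsilon(a)$, as one sees by following the boundary of the disk.

A \dfn{stabilization} of $\mca$ adjoins two free generators $e, e'$ with $\df_\leg e = e'$.

\begin{thm}[\cite{chv, ens}; see {\cite[\S3]{en}} and {\cite[\S2.2]{nrssz}} for this version] \label{thm:invariance}
If two oriented Legendrian knots, each with one base point, are Legendrian isotopic, then after finitely many stabilizations their DGAs are related by an isomorphism that fixes the base point generator $t$.
\end{thm}

\begin{defn}
The \dfn{extended DGA} $(\mcb, \df)$ is obtained from $\mca$ by freely adjoining a generator $y_i$ of degree $-1$ for each arc, and setting
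\[
\df y_i = y_i^2, \qquad \df g = \df_\leg g + y_{o(g)}\,g + g\,y_{\upsilon(g)}
\]
when $g$ is a chord or one of the $t_i$. The sub-DGA generated by the $t_i^{\pm1}$ and the $y_i$ is denoted by $\mcb_0$.
\end{defn}

The path property gives $\df^2 = 0$. Setting $\aug(y_i) = 0$ identifies the augmentations of $\mca$ with those of $\mcb$. By the \dfn{generators} of $\mcb$ we mean the chords, the $t_i$, and the $y_i$.

\subsection{The Augmentation Category}

The category $\Aug_+(\leg)$ is defined using parallel copies of $\leg$, numbered $0, \ldots, k$ from the top. These are perturbed as in \cite[\S4]{nrssz} by a Morse function with a maximum at each base point and a minimum on each arc. The resulting link has chords $a^{pq}$ near each chord $a$ of $\leg$, and chords $x_i^{pq}$ and $y_i^{pq}$, with $p<q$, at the maxima and minima. Since we work over $\ff$, we may set its base point generators equal to $1$.

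\begin{prop}[{\cite[Proposition 4.14]{nrssz}}] \label{prop:copy}
Let $\Phi$ be the algebra map on $\mcb$ that sends $a$, $t_i$, and $y_i$ to the matrices $(a^{pq})$, $I + (x_i^{pq})$, and $(y_i^{pq})$. For each generator $g$, the differential of the $(k+1)$-copy, applied to $\Phi(g)$ entry by entry, is $\Phi(\df g)$.
\end{prop}

The objects of $\Aug_+(\leg)$ are the augmentations. The space $\Hom_+(\aug, \aug')$ consists of the $\ff$-valued functions on the set of generators of $\mcb$. Its basis $a^+, x_i^+, y_i^+$ is dual to $a, t_i, y_i$, with degrees raised by $1$. A \dfn{string} is a sequence $\bu = (u_1, \ldots, u_k)$ with $u_p \in \Hom_+(\aug_{p-1}, \aug_p)$, and there is an empty string at each object. We list the inputs of the structure maps from left to right, which is the reverse of the notation in \cite{ms, nrssz}.

A string determines a representation of $\mcb$ by $(k+1) \times (k+1)$ matrices. It sends a generator $g$ to the matrix with diagonal $\aug_0(g), \ldots, \aug_k(g)$, superdiagonal $u_1(g), \ldots, u_k(g)$, and zeros elsewhere. Let $[\bu]: \mcb \to \ff$ be the upper right entry of this representation. For an empty string, this is the augmentation itself.

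By definition, the structure map $m = m^k$ counts those words in the differential of a chord $g^{0k}$ whose mixed letters are of the form $g_1^{01}, \ldots, g_k^{k-1,k}$, with the remaining letters evaluated by the augmentations. By Proposition~\ref{prop:copy}, this says that
\begin{equation} \label{eq:m}
m(\bu)(g) = [\bu](\df g) \quad \text{for every generator } g.
\end{equation}
The element $\sum y_i^+$ is a strict unit \cite{nrssz}.

\begin{lem} \label{lem:bracket}
For every string $\bu$ and all $f, h \in \mcb$,
\begin{align}
[\bu](fh) &= \sum_{\bu = \bu'\bu''} [\bu'](f)\,[\bu''](h), \label{eq:product} \\
[\bu](\df f) &= \sum_{\bu = \bu'\bv\bu'',\ \bv \neq \emptyset} [\bu', m(\bv), \bu''](f). \label{eq:bar}
\end{align}
\end{lem}

\begin{proof}
The first formula is matrix multiplication. It says that $\mcb$ maps homomorphically to the algebra of functions on strings, with the product given by the right side of \eqref{eq:product}. Both sides of \eqref{eq:bar} are derivations from $\mcb$ to this algebra. They agree on generators by \eqref{eq:m}, because $[\bv]$ vanishes on generators when $\bv$ has length at least $2$. Hence they agree everywhere.
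\end{proof}

We will mostly need strings of length $1$ and $2$. Writing $u$ for $[u]$, we identify $\Hom_+(\aug, \aug')$ with the space of \dfn{derivations} $u: \mcb \to \ff$:
\[
u(fh) = \aug(f)u(h) + u(f)\aug'(h), \qquad m^1(u) = u \circ \df.
\]
The derivations that vanish on $\mcb_0$ form the subcomplex $\Hom_-(\aug, \aug')$ spanned by the $a^+$. These subcomplexes form an ideal because $\mcb_0$ is a sub-DGA, and the quotient is the \dfn{circle category} $\mcc(\leg)$. Thus the morphisms of $\mcc(\leg)$ are derivations of $\mcb_0$, and $\pi$ is restriction to $\mcb_0$.

If $u \in \Hom_+(\aug, \aug')$ and $v \in \Hom_-(\aug', \aug)$ are cocycles, then $w = [u,v]$ vanishes on the generators and on $\mcb_0$, and Lemma~\ref{lem:bracket} gives
\begin{equation} \label{eq:w}
w(fh) = \aug(f)w(h) + u(f)v(h) + w(f)\aug(h), \qquad m^2(u,v) = w \circ \df.
\end{equation}

\section{Relative Calabi-Yau Structures}
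\label{sec:cy}

In this section, we reduce Theorem~\ref{thm:main} to the existence of one $1$-form, and we show that it suffices to find that form for a single diagram.

\subsection{The Definition}

The \dfn{Hochschild chain complex} $\CH_*(\mcd)$ of an $A_\infty$ category $\mcd$ is spanned by cyclically composable tensors $(\ul{u_0}, u_1, \ldots, u_k)$ with one marked entry, of degree $1 + \sum_{p=0}^k (|u_p| - 1)$. A \dfn{run} is a nonempty string of cyclically consecutive entries; a run containing every entry may begin at any of them. The differential $b$ is the sum over all runs $\bv$ of the result of replacing $\bv$ by $m(\bv)$. The new entry is marked if $\bv$ contains the marked entry.

A linear functional $\phi$ on $\CH_*(\mcd)$ determines a pre-morphism $\Psi(\phi)$ from the diagonal bimodule of $\mcd$ to its linear dual:
\[
\Psi(\phi)(\mathbf{a}, \ul{u}, \mathbf{b})(v) = \sum_{\mathbf{a} = \mathbf{a}_1\mathbf{a}_2\mathbf{a}_3} \phi\bigl(\ul{m(\mathbf{a}_3, u, \mathbf{b}, v, \mathbf{a}_1)}, \mathbf{a}_2\bigr).
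\]
This is the standard chain map to the two-pointed Hochschild complex \cite[\S2]{ganatra}. The linear part of $\Psi(\phi)$ sends $u$ to $\phi(m^2(u, \cdot))$.

Let $\mcm_+$ be the diagonal bimodule of $\Aug_+(\leg)$, let $\mcn$ be the pullback of the diagonal bimodule of $\mcc(\leg)$, and write $\pi$ also for the projection $\mcm_+ \to \mcn$. A \dfn{relative cocycle} is a pair of functionals, $\phi$ on $\CH_2(\Aug_+(\leg))$ and $\sigma$ on $\CH_1(\mcc(\leg))$, such that $\sigma b = 0$ and $\phi b = \sigma \pi_*$. In other words, it is a cocycle in the linear dual of the relative Hochschild chain complex of $\pi$. Since $\pi$ has no higher terms, $\Psi(\phi)$ is a null-homotopy of $\pi^\vee \circ \pi^*\Psi(\sigma) \circ \pi$. It therefore induces a morphism of exact triangles of bimodules
\begin{equation} \label{eq:triangles}
\begin{tikzcd}
\mcm_+[1] \ar[r, "\pi"] \ar[d, "\zeta"] & \mcn[1] \ar[r] \ar[d, "\pi^*\Psi(\sigma)"] & \cone(\pi)[1] \ar[d, "\zeta'"] \\
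\cone(\pi)^\vee \ar[r] & \mcn^\vee \ar[r, "\pi^\vee"] & \mcm_+^\vee
\end{tikzcd}
\end{equation}
in which the components of $\zeta$ are $\Psi(\phi)$ and $\pi^*\Psi(\sigma) \circ \pi$.

\begin{defn}[\cite{bd}; see {\cite[Definition 4.1]{ms}}]
The class of $(\phi, \sigma)$ is a \dfn{weak right relative Calabi-Yau structure of dimension $2$} on $\pi$ if the vertical maps in \eqref{eq:triangles} are quasi-isomorphisms.
\end{defn}

\begin{lem} \label{lem:criterion}
A relative cocycle $(\phi, \sigma)$ defines such a structure if, for all $\aug$ and $\aug'$, the following pairings are perfect:
\begin{align}
H^*\Hom_\mcc(\aug, \aug') \otimes H^*\Hom_\mcc(\aug', \aug) &\to \ff, & u \otimes v &\mapsto \sigma(m^2(u,v)), \label{eq:pair-circle} \\
H^*\Hom_+(\aug, \aug') \otimes H^*\Hom_-(\aug', \aug) &\to \ff, & u \otimes v &\mapsto \phi(m^2(u,v)). \label{eq:pair}
\end{align}
\end{lem}

\begin{proof}
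By definition, a bimodule morphism is a quasi-isomorphism when its linear part is. For the middle map, this is the perfectness of \eqref{eq:pair-circle}. Since $\pi$ is surjective with kernel $\Hom_-$, the inclusion of $\Hom_-[1]$ into $\cone(\pi)$ is a quasi-isomorphism. Composing its dual with the linear part of $\zeta$ gives the map $u \mapsto \phi(m^2(u, \cdot))|_{\Hom_-}$. So $\zeta$ is a quasi-isomorphism when \eqref{eq:pair} is perfect. The Five Lemma then applies to $\zeta'$.
\end{proof}

\begin{rem}
The mirror convention for $\Psi$ exchanges $u$ and $v$ in these pairings. This has no effect: for cocycles we have $m^2(u,v) + m^2(v,u) = b(\ul{u}, v)$, and both $\sigma b$ and, when $\pi v = 0$, $\phi b$ vanish on $(\ul{u}, v)$.
\end{rem}

\subsection{Hochschild Classes from 1-Forms}

Let $\Omega^1\mcb$ be the $\mcb$-bimodule generated by symbols $df$, linear in $f \in \mcb$, subject to $d(fh) = df\,h + f\,dh$. Its elements are \dfn{$1$-forms}. We set $|df| = |f|$ and extend $\df$ by the Leibniz rule and $\df(df) = d(\df f)$. A derivation $u \in \Hom_+(\aug, \aug')$ evaluates on $1$-forms by
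\[
\iota_u(f\,dg\,h) = \aug(f)\,u(g)\,\aug'(h), \qquad \text{and} \qquad \iota_{m^1(u)} = \iota_u \circ \df.
\]
The complex of \dfn{cyclic $1$-forms} is the quotient of $\Omega^1\mcb$ by the relations $f\omega = \omega f$. Equivalently, it is spanned by bilinear symbols $f\,dg$ subject to
\begin{equation} \label{eq:cyclic}
f\,d(gh) = fg\,dh + hf\,dg.
\end{equation}
In particular, invertible elements $g$ and $h$ satisfy the cyclic identities
\begin{equation} \label{eq:dlog}
(gh)^{-1}d(gh) = g^{-1}dg + h^{-1}dh, \qquad g\,d(g^{-1}) = g^{-1}dg.
\end{equation}

\begin{lem} \label{lem:forms}
A cyclic $1$-form $\omega$ on $\mcb$ of degree $l$ defines a functional on $\CH_{l+1}(\Aug_+(\leg))$, in such a way that $\df\omega = \omega \circ b$ and $\omega(\ul{u}) = \iota_u\omega$. Likewise, a cyclic $1$-form on $\mcb_0$ defines a functional on $\CH_*(\mcc(\leg))$, whose pullback by $\pi$ is given by the same form on $\mcb$.
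\end{lem}

\begin{proof}
Define
\[
(f\,dg)(\ul{u_0}, \ldots, u_k) = \sum_{0 \leq i \leq j \leq k} [u_{i+1}, \ldots, u_j](f)\; [u_{j+1}, \ldots, u_k, u_0, \ldots, u_i](g).
\]
The sum is over all ways to cut the cycle into two strings, the second of which contains the mark. By \eqref{eq:product}, the value of $f\,d(gh)$ is a sum over cuts into three strings, with the mark in the string applied to $h$ or in the string applied to $g$. These two cases give the two terms on the right of \eqref{eq:cyclic}, so the functional is well defined. By \eqref{eq:bar}, both $\df(f\,dg)$ and $(f\,dg) \circ b$ are the sum over all choices of a cut together with a run inside one of its two strings, with $m$ applied to that run. The other assertions are immediate from the formula.
\end{proof}

From now on, $\sigma$ denotes the cyclic $1$-form
\[
\sigma = \sum_{i=1}^\ell t_i^{-1}dt_i.
\]

\begin{defn}
A \dfn{fundamental form} is a cyclic $1$-form $\phi$ on $\mcb$ of degree $1$ such that $\df\phi = \sigma$ and the pairing \eqref{eq:pair} is perfect for all $\aug$ and $\aug'$.
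\end{defn}

\begin{prop} \label{prop:reduction}
If $\phi$ is a fundamental form, then $(\phi, \sigma)$ defines a weak right relative Calabi-Yau structure of dimension $2$ on $\pi$.
\end{prop}

\begin{proof}
From $\df t_i = y_{i-1}t_i + t_iy_i$, we get $\df(t_i^{-1}dt_i) = dy_{i-1} + dy_i$ as cyclic forms on $\mcb_0$. Hence $\df\sigma = 0$, and $(\phi, \sigma)$ is a relative cocycle by Lemma~\ref{lem:forms}. The same formula for $\df t_i$ shows that $\Hom_\mcc(\aug, \aug')$ is the cellular cochain complex of a circle with $\ell$ edges. Its cohomology has basis $y^+ = \sum y_i^+$ and $x_1^+$, in degrees $0$ and $1$. We have $m^2(y^+, x_1^+) = m^2(x_1^+, y^+) = x_1^+$ and $\sigma(x_1^+) = 1$, so \eqref{eq:pair-circle} is perfect. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{Changing the Diagram}

Forms can be pushed forward along DGA maps, which makes the following statement easy to prove.

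\begin{prop} \label{prop:transfer}
The existence of a fundamental form depends only on the Legendrian isotopy class of $\leg$, and not on the diagram or the base points.
\end{prop}

\begin{proof}
Call a map $F: \mcb \to \mcb'$ of extended DGAs \dfn{admissible} if $F(\mcb_0) \subset \mcb_0'$, if $F\sigma = \sigma'$, and if $u \mapsto uF$ is a quasi-isomorphism on $\Hom_+$ and on $\Hom_-$ for every pair of augmentations of $\mcb'$.

An admissible map takes a fundamental form $\phi$ to a fundamental form. Certainly $\df(F\phi) = \sigma'$. Let $u \in \Hom_+(\aug,\aug')$ and $v \in \Hom_-(\aug',\aug)$ be cocycles for $\mcb'$. By \eqref{eq:w}, the map $z = [u,v]F + [uF, vF]$ is a derivation that vanishes on $\mcb_0$, and $m^1(z) = m^2(u,v)F + m^2(uF, vF)$. Since $\phi(m^1(z)) = \sigma(z) = 0$, we obtain
\[
(F\phi)(m^2(u,v)) = \phi(m^2(uF, vF)).
\]
Thus the pairing of $F\phi$ is perfect. It remains to find admissible maps in both directions for each of the following two changes.

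\emph{Isotopy, with one base point.} Here $\df f = \df_\leg f + yf + fy$ for all $f \in \mca$. This formula and \eqref{eq:m} extend our definitions to stabilizations of $\mca$, and any DGA map that fixes $t$ extends by $y \mapsto y$. The isomorphism in Theorem~\ref{thm:invariance} and its inverse are therefore admissible. The extended DGA of a stabilization is freely generated over $\mcb$ by $e$ and $\df e$, so each complex $\Hom_\pm$ acquires an acyclic summand of dimension $2$. Hence the inclusion of $\mcb$ is admissible, and so is its left inverse $e, e' \mapsto 0$.

\emph{Forgetting base points.} Let $\mcb'$ be defined using $\ell$ base points, and $\mcb$ using only the last of them. There is a DGA map $R: \mcb' \to \mcb$ that fixes the chords and sends each $y_i$ to $y$, $t_\ell$ to $t$, and the other $t_i$ to $1$. Number the arcs $0, \ldots, \ell-1$, put $\tau_i = t_1 \cdots t_i$ and $\tau_0 = 1$, and define $F: \mcb \to \mcb'$ by
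\[
F(y) = y_0, \qquad F(t) = \tau_\ell, \qquad F(a) = \tau_{o(a)}\,a\,\tau_{\upsilon(a)}^{-1}.
\]
Then $FR(g) = \tau_{o(g)}\,g\,\tau_{\upsilon(g)}^{-1}$ for each letter $g$ of $\mca'$, and hence for each path. Together with $\df\tau_i = y_0\tau_i + \tau_iy_i$, this shows that $F$ is a DGA map. We have $F\sigma = \sigma'$ by \eqref{eq:dlog}, and clearly $R\sigma' = \sigma$. Pullback by $F$ fixes each $a^+$, so it is an isomorphism on $\Hom_-$. On $\Hom_\mcc$ it takes the cohomology basis $\sum y_i^+, x_1^+$ to $y^+, x^+$. By the Five Lemma, $F$ is admissible. Since $RF$ is the identity, so is $R$.
\end{proof}

\section{Plats, Disks, and Matrices}
\label{sec:plat}

We now choose a diagram whose DGA can be written with matrices.

\subsection{Disks in a Plat}

A \dfn{plat front} has $n$ left cusps on one vertical line, $n$ right cusps $c_1, \ldots, c_n$ on another, and crossings $a_1, \ldots, a_N$ from left to right between them. On any vertical line between these vertices, number the strands $1, \ldots, 2n$ from the top. The $i$th cusp on each side joins strands $2i-1$ and $2i$, and $a_j$ exchanges two strands $k_j$ and $k_j+1$.

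Every Legendrian knot is Legendrian isotopic to one whose Lagrangian diagram is the resolution of a plat front \cite{ng, nrssz}. In the resolution, each right cusp $c_i$ becomes a crossing followed by a loop, and the descending strand is the overstrand at every crossing. We put one base point on each loop, so that each arc contains exactly one left cusp.

\begin{prop}[{\cite[\S2]{ng}}; see also {\cite[\S1.2]{sivek}}] \label{prop:plat}
The disks that contribute to $\df_\leg$ are of two kinds.
\begin{enumerate}
\item The loop at $c_i$ contributes a term $s_i$ to $\df_\leg c_i$, where $s_i$ is the generator of the base point on that loop or its inverse.
\item Every other disk is the region between two paths in the front that run rightward from a common left cusp until they first meet, at the positive corner. A path may turn at a crossing when this makes a convex corner of the region. The word of the disk lists the corners of the upper path from right to left, and then those of the lower path from left to right.
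\end{enumerate}
\end{prop}

\subsection{The Differential in Matrix Form}

All matrices below are $2n \times 2n$, and $E_{p,q}$ denotes a matrix unit. The \dfn{$i$th block} of a matrix is its $2 \times 2$ submatrix in rows and columns $2i-1$ and $2i$. Set
\[
L = \sum_{i=1}^n E_{2i-1,2i}, \qquad K = \sum_{i=1}^n E_{2i,2i-1}, \qquad \text{so that} \quad L^2 = 0, \quad LK + KL = I.
\]

\begin{lem} \label{lem:matrices}
There are upper triangular matrices $D_0, \ldots, D_{N+1}$ and invertible matrices $P_1, \ldots, P_{N+1}$ over $\mcb$ that satisfy
\begin{equation} \label{eq:structure}
\df D_j = D_j^2, \qquad \df P_j = D_{j-1}P_j + P_jD_j
\end{equation}
and have the following forms.
\begin{enumerate}
\item The diagonal entries of each $D_j$ are $y$ generators. For $1 \leq j \leq N$, the $(k_j, k_j+1)$ entry of $D_j$ is zero.
\item $D_0 = L + Y$ and $D_{N+1} = L + Y'$, where $Y$ and $Y'$ are diagonal and have two equal diagonal entries in each block. Every $y$ generator occurs in exactly one block of $Y$.
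\item For $j \leq N$, the matrix $P_j$ is the identity except for the submatrix $\left(\begin{smallmatrix} a_j & 1 \\ 1 & 0 \end{smallmatrix}\right)$ in rows and columns $k_j$ and $k_j+1$.
\item $P_{N+1}$ is upper triangular, and its $i$th block is $\left(\begin{smallmatrix} s_i & c_i \\ 0 & 1 \end{smallmatrix}\right)$.
\end{enumerate}
\end{lem}

The following notation is useful both in the proof and afterwards. When a matrix $Z$ is assigned the \dfn{type} $(i,j)$, we put
\[
\nabla Z = \df Z + D_iZ + ZD_j.
\]
This operator obeys the Leibniz rule on products of matrices of types $(i,j)$ and $(j,l)$, and
\begin{equation} \label{eq:curvature}
\nabla^2 Z = (\df D_i + D_i^2)Z + Z(\df D_j + D_j^2).
\end{equation}
We give $P_j$ the type $(j-1, j)$, so that the second equation in \eqref{eq:structure} reads $\nabla P_j = 0$.

\begin{proof}[Proof of Lemma~\ref{lem:matrices}]
For $0 \leq j \leq N$, draw a vertical line just to the right of $a_j$, or just to the right of the left cusps if $j = 0$. Let $Y_j$ be the diagonal matrix whose $p$th entry is the $y$ generator of the arc containing strand $p$ on this line. Let $A_j$ be the strictly upper triangular matrix whose $(p,q)$ entry is the sum of the words of the pairs of paths, as in Proposition~\ref{prop:plat}(2), that reach the line on strands $p<q$ before meeting. Set $D_j = A_j + Y_j$ and $Y = Y_0$. We have
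\[
A_0 = L, \qquad \df_\leg a_j = (A_{j-1})_{k_j, k_j+1}, \qquad \df_\leg c_i = s_i + (A_N)_{2i-1,2i}.
\]

Fix $1 \leq j \leq N$, and write $k = k_j$, $A = A_{j-1}$, and $A' = A_j$. An upper path can turn at $a_j$ only if it is on strand $k+1$, and a lower path only if it is on strand $k$. Hence, for $p<k$ and $q>k+1$,
\begin{align*}
A'_{p,k} &= A_{p,k+1} + A_{p,k}\,a_j, & A'_{p,k+1} &= A_{p,k}, \\
A'_{k+1,q} &= A_{k,q} + a_jA_{k+1,q}, & A'_{k,q} &= A_{k+1,q}.
\end{align*}
Further, $A'_{k,k+1} = 0$, and the other entries are unchanged. With $P_j$ as in (3), these formulas say that $\df_\leg P_j = AP_j + P_jA'$. We also have
\[
Y_{j-1}P_j + P_jY_j = (y_{o(a_j)}a_j + a_jy_{\upsilon(a_j)})E_{k,k}.
\]
Adding the two identities gives $\nabla P_j = 0$. The matrix $P_j$ is invertible, since $\left(\begin{smallmatrix} a_j & 1 \\ 1 & 0 \end{smallmatrix}\right)$ has inverse $\left(\begin{smallmatrix} 0 & 1 \\ 1 & a_j \end{smallmatrix}\right)$. Now $\df D_0 = D_0^2$ because $Y$ commutes with $L$, and applying \eqref{eq:curvature} to $P_j$ gives $\df D_j = D_j^2$ for $j \leq N$ by induction.

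It remains to treat the right cusps. Write the $i$th block of $D_N$ as $\left(\begin{smallmatrix} y & h \\ 0 & y' \end{smallmatrix}\right)$, so that $\df c_i = s_i + h + yc_i + c_iy'$. Let $Y'$ have both diagonal entries $y'$ in this block, and put $D_{N+1} = L + Y'$. As before, $\df D_{N+1} = D_{N+1}^2$. Let $C$ be the block diagonal matrix of type $(N, N+1)$ with blocks $\left(\begin{smallmatrix} c_i & 0 \\ 1 & 0 \end{smallmatrix}\right)$, and define $P_{N+1} = \nabla C$. Then $\nabla P_{N+1} = 0$ by \eqref{eq:curvature}. The matrix $P_{N+1}$ is block upper triangular, and its $i$th block is
\[
\begin{pmatrix} \df c_i & 0 \\ 0 & 0 \end{pmatrix} + \begin{pmatrix} yc_i + h & 0 \\ y' & 0 \end{pmatrix} + \begin{pmatrix} c_iy' & c_i \\ y' & 1 \end{pmatrix} = \begin{pmatrix} s_i & c_i \\ 0 & 1 \end{pmatrix}.
\]
So it is upper triangular with invertible diagonal entries, and hence is invertible.
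\end{proof}

\begin{rem} \label{rem:grading}
Let $\mu_j(p)$ be the Maslov potential of strand $p$ on the $j$th line, and put $\mu_{N+1} = \mu_N$. Recall that $|a_j| = \mu_{j-1}(k_j) - \mu_{j-1}(k_j+1)$, that $|c_i| = 1$, and that $\mu_j(2i-1) = \mu_j(2i) + 1$ for $j = 0, N, N+1$. By induction along the construction, the $(p,q)$ entry of $P_j$ has degree $\mu_{j-1}(p) - \mu_j(q)$, and that of $D_j$ has degree $\mu_j(p) - \mu_j(q) - 1$.
\end{rem}

\section{Proof of the Main Theorem}
\label{sec:proof}

We keep the notation of Section~\ref{sec:plat}. In Section~\ref{ssec:form} we solve $\df\phi = \sigma$, and in Section~\ref{ssec:nondeg} we prove that the solution is a fundamental form. Linear maps are applied to matrices entry by entry.

\subsection{The Fundamental Form}
\label{ssec:form}

Define matrices $\Xi_0, \ldots, \Xi_{N+1}$ over $\Omega^1\mcb$, and a cyclic $1$-form $\phi$, by
\begin{equation} \label{eq:xi}
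\Xi_0 = K\,dY, \qquad P_j\Xi_j = \Xi_{j-1}P_j + dP_j, \qquad \phi = \tr(K\,\Xi_{N+1}).
\end{equation}
If $M_j = P_1 \cdots P_j$ and $M_0 = I$, then induction gives
\begin{equation} \label{eq:xi-closed}
M_j\Xi_j = dM_j + K\,dY\,M_j.
\end{equation}
Thus $\phi$ is the form \eqref{eq:intro}, with $M = M_{N+1}$.

\begin{prop} \label{prop:primitive}
The form $\phi$ has degree $1$, and $\df\phi = \sigma$.
\end{prop}

\begin{proof}
By Remark~\ref{rem:grading}, the $(p,q)$ entry of $\Xi_j$ has degree $\mu_j(p) - \mu_j(q)$. So $\phi = \sum_i (\Xi_{N+1})_{2i-1,2i}$ has degree $1$.

Give $\Xi_j$ and $dD_j$ the type $(j,j)$, and $dP_j$ the type $(j-1,j)$. Applying $d$ to \eqref{eq:structure} yields
\[
\nabla(dD_j) = 0, \qquad \nabla(dP_j) = dD_{j-1}\,P_j + P_j\,dD_j.
\]
Since $K$ commutes with $Y$ and $Y'$, we have $\nabla K = I$ for both of the types $(0,0)$ and $(N+1, N+1)$. Hence $\nabla\Xi_0 = \nabla(K\,dD_0) = dD_0$. Applying $\nabla$ to the recursion \eqref{eq:xi} now shows inductively that
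\begin{equation} \label{eq:nabla-xi}
\nabla\Xi_j = dD_j.
\end{equation}

In cyclic forms, the trace of a commutator vanishes. Therefore
\[
\df\phi = \tr\nabla(K\,\Xi_{N+1}) = \tr\Xi_{N+1} + \tr(K\,dY').
\]
The matrices $K\,dY'$ and $\Xi_0$ have zero diagonal, so \eqref{eq:xi} gives
\[
\df\phi = \sum_{j=1}^{N+1} \tr(P_j^{-1}dP_j).
\]
For $j \leq N$, the matrix $P_j^{-1}dP_j = da_j\,E_{k_j+1,k_j}$ has trace zero. Since $P_{N+1}$ is triangular, the last term is $\sum s_i^{-1}ds_i$, which equals $\sigma$ by \eqref{eq:dlog}.
\end{proof}

\subsection{Non-Degeneracy}
\label{ssec:nondeg}

\begin{prop} \label{prop:perfect}
For the form $\phi$ in \eqref{eq:xi} and any two augmentations $\aug$ and $\aug'$, the pairing \eqref{eq:pair} is perfect.
\end{prop}

We will construct a complex $\mce$ and quasi-isomorphisms
\[
\Hom_+(\aug, \aug') \xrightarrow{\ \alpha\ } \mce \xrightarrow{\ \beta\ } \Hom_-(\aug', \aug)^\vee
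\]
in Claims~\ref{clm:alpha} and \ref{clm:beta}. Claim~\ref{clm:composite} shows that their composite induces the pairing, which proves the proposition. Gradings play no part in the argument, so we ignore them.

Let $\fg$ be the algebra of $2n \times 2n$ matrices over $\ff$, and let $\fb$ be the subalgebra of upper triangular matrices. We need two kinds of larger subalgebra:
\[
\fp_j = \fb + \ff E_{k_j+1,k_j} \quad (1 \leq j \leq N), \qquad \fq = \fb + \sum_i \ff E_{2i,2i-1}.
\]
Define linear operators on $\fg$ by
\[
\delta_jX = \aug(D_j)X + X\aug'(D_j), \qquad T_jX = \aug(P_j)^{-1}X\aug'(P_j).
\]
Applying the augmentations to \eqref{eq:structure} shows that $\delta_j^2 = 0$ and $T_j\delta_{j-1} = \delta_jT_j$. Each $\delta_j$ preserves every subalgebra containing $\fb$. By Lemma~\ref{lem:matrices}, we have $T_j\fp_j = \fp_j$ for $j \leq N$, and $T_{N+1}\fq = \fq$. We may thus define a complex
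\[
\mce = \bigl\{ (X_0, \ldots, X_N) \in (\fg/\fb)^{N+1} : X_j \equiv T_jX_{j-1} \bmod \fp_j \text{ for } 1 \leq j \leq N \bigr\},
\]
whose differential $\delta$ acts by $\delta_j$ on $X_j$. Since $\fp_j/\fb$ has dimension $1$, the recursion that defines $\mce$ can be solved in either direction:
\begin{quote}
$(*)$ If either of $X_{j-1}, X_j \in \fg/\fb$ is given, then there are exactly two choices for the other, and they differ in the $(k_j+1, k_j)$ entry.
\end{quote}
Let $\mce_{\mathrm{left}}$ and $\mce_{\mathrm{right}}$ be the subcomplexes of $\mce$ on which $X_0 \in \fq/\fb$ and $X_N \in \fq/\fb$, respectively.

\begin{claim} \label{clm:ends}
The inclusions of $\mce_{\mathrm{left}}$ and $\mce_{\mathrm{right}}$ into $\mce$ are quasi-isomorphisms.
\end{claim}

\begin{proof}
By $(*)$, the quotients are $(\fg/\fq, \delta_0)$ and $(\fg/\fq, \delta_N)$, and $T_{N+1}$ identifies the latter with $(\fg/\fq, \delta_{N+1})$. Both $\delta_0$ and $\delta_{N+1}$ are given by $X \mapsto LX + XL$. This differential has the contracting homotopy $X \mapsto KX$, which preserves $\fq$. So both quotients are acyclic.
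\end{proof}

For $u \in \Hom_+(\aug, \aug')$, put $X_j(u) = \iota_u\Xi_j \in \fg$. The recursion \eqref{eq:xi} becomes
\begin{equation} \label{eq:alpha}
X_0(u) = Ku(Y), \qquad X_j(u) = T_jX_{j-1}(u) + u(a_j)E_{k_j+1,k_j}
\end{equation}
for $1 \leq j \leq N$. Hence $\alpha(u) = (X_0(u), \ldots, X_N(u))$ represents an element of $\mce$.

\begin{claim} \label{clm:alpha}
The map $\alpha$ is a quasi-isomorphism.
\end{claim}

\begin{proof}
Applying $\iota_u$ to \eqref{eq:nabla-xi} gives $X_j(m^1u) = \delta_jX_j(u) + u(D_j)$. Since $u(D_j) \in \fb$, the map $\alpha$ is a chain map.

Now solve the recursion from left to right. The values $u(y_i)$ are coordinates for $X_0(u) \in \fq/\fb$. By \eqref{eq:alpha}, the two values of $u(a_j)$ then give the two choices for $X_j$ in $(*)$. So $\alpha$ has image $\mce_{\mathrm{left}}$, and its kernel is spanned by the $x_i^+$ and the $c_i^+$. On this kernel we have $(m^1u)(c_i) = u(s_i)$ and $(m^1u)(t_i) = 0$, so $m^1$ takes the $x_i^+$ bijectively to the $c_i^+$. Thus the kernel is acyclic, and Claim~\ref{clm:ends} finishes the proof.
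\end{proof}

For $v \in \Hom_-(\aug', \aug)$, put $V_j(v) = v(P_j)\aug(P_j)^{-1}$. If $j \leq N$, then $V_j(v) = v(a_j)E_{k_j,k_j+1}$. Since $v(s_i) = 0$, the matrix $V_{N+1}(v)$ is also strictly upper triangular, and its $(2i-1, 2i)$ entry is $v(c_i)$. Strictly upper triangular matrices annihilate $\fb$ under the trace pairing, so we may define
\begin{equation} \label{eq:beta}
\beta(X)(v) = \sum_{j=1}^{N+1} \tr\bigl(X_{j-1}V_j(v)\bigr), \qquad X \in \mce.
\end{equation}

\begin{claim} \label{clm:beta}
The map $\beta$ is a quasi-isomorphism.
\end{claim}

\begin{proof}
Applying $v$ to \eqref{eq:structure}, and using $\aug(D_{j-1}P_j) = \aug(P_jD_j)$, we find
\[
V_j(m^1v) = \aug'(D_{j-1})V_j(v) + V_j(v)\aug(D_{j-1}) + v(D_{j-1}) + \aug'(P_j)v(D_j)\aug(P_j)^{-1}.
\]
Choose representatives $X_j \in \fg$, multiply by $X_{j-1}$, take traces, and sum over $j$. Since $v(D_0) = v(D_{N+1}) = 0$, the result is
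\[
\beta(X)(m^1v) = \beta(\delta X)(v) + \sum_{j=1}^N \tr\bigl((X_j + T_jX_{j-1})\,v(D_j)\bigr).
\]
In the last sum, $X_j + T_jX_{j-1}$ lies in $\fp_j$. By Lemma~\ref{lem:matrices}(1), the matrix $v(D_j)$ is strictly upper triangular with zero $(k_j, k_j+1)$ entry. So every term of that sum vanishes, and $\beta$ is a chain map.

Now solve the recursion from right to left. For $X \in \mce_{\mathrm{right}}$, formula \eqref{eq:beta} reads
\[
\beta(X)(v) = \sum_{i=1}^n (X_N)_{2i,2i-1}\,v(c_i) + \sum_{j=1}^N (X_{j-1})_{k_j+1,k_j}\,v(a_j).
\]
The coefficients in the first sum are coordinates for $X_N \in \fq/\fb$. Those in the second sum record the successive choices of $X_{N-1}, \ldots, X_0$ in $(*)$. Hence $\beta$ restricts to an isomorphism on $\mce_{\mathrm{right}}$, and Claim~\ref{clm:ends} finishes the proof.
\end{proof}

\begin{claim} \label{clm:composite}
If $u \in \Hom_+(\aug, \aug')$ and $v \in \Hom_-(\aug', \aug)$ are cocycles, then $\phi(m^2(u,v)) = \beta(\alpha(u))(v)$.
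\end{claim}

\begin{proof}
Let $w = [u,v]$ and $z = m^2(u,v) = w \circ \df$, as in \eqref{eq:w}. All three of $v$, $w$, and $z$ vanish on $\mcb_0$. Set
\[
W_j = w(M_j) + Ku(Y)v(M_j), \qquad W = W_{N+1}.
\]
We show that both sides of the claimed identity equal $\tr(\aug(M)^{-1}W)$.

By \eqref{eq:structure}, we have $\df M = (L+Y)M + M(L+Y')$. Applying $\aug$ and $v$ shows that $\aug(M)$ and $v(M)$ commute with $L$, as does $u(Y)$. Applying $w$ then gives
\[
z(M) = Lw(M) + w(M)L + u(Y)v(M) = LW + WL.
\]
By \eqref{eq:xi-closed} and $z(Y) = 0$, it follows that
\[
\phi(z) = \tr\bigl(K\aug(M)^{-1}z(M)\bigr) = \tr\bigl((KL + LK)\aug(M)^{-1}W\bigr) = \tr\bigl(\aug(M)^{-1}W\bigr).
\]

For the other side, \eqref{eq:xi-closed} gives $\aug(M_j)X_j(u) = u(M_j) + Ku(Y)\aug'(M_j)$. Using this and the product rules for $v$ and $w$ on $M_j = M_{j-1}P_j$, we obtain
\[
W_j = W_{j-1}\aug(P_j) + \aug(M_{j-1})\bigl(X_{j-1}(u)v(P_j) + w(P_j)\bigr).
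\]
Here $w(P_j) = 0$ for $j \leq N$, and $w(P_{N+1})$ is strictly upper triangular. In either case $\tr(\aug(P_j)^{-1}w(P_j)) = 0$. Therefore
\[
\tr\bigl(\aug(M_j)^{-1}W_j\bigr) = \tr\bigl(\aug(M_{j-1})^{-1}W_{j-1}\bigr) + \tr\bigl(X_{j-1}(u)V_j(v)\bigr).
\]
Since $W_0 = 0$, summing over $j$ gives $\tr(\aug(M)^{-1}W) = \beta(\alpha(u))(v)$.
\end{proof}

This completes the proof of Proposition~\ref{prop:perfect}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a resolved plat front in the Legendrian isotopy class of $\leg$. By Propositions~\ref{prop:primitive} and \ref{prop:perfect}, it has a fundamental form. By Proposition~\ref{prop:transfer}, so does the given diagram of $\leg$ with its given base points. Proposition~\ref{prop:reduction} turns this form into a weak right relative Calabi-Yau structure of dimension $2$ on $\pi$.
\end{proof}

\subsection{Relationship to Linear Duality}

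Restoring the gradings in Proposition~\ref{prop:perfect} gives isomorphisms
\[
H^k\Hom_+(\aug, \aug') \cong \bigl(H^{2-k}\Hom_-(\aug', \aug)\bigr)^\vee,
\]
which is linear duality in the form of \cite[Proposition 5.4]{nrssz}. Substituting them into the long exact sequence of $\Hom_- \to \Hom_+ \to \Hom_\mcc$ yields a duality exact sequence as in \cite{ees}. The role of the fundamental class of \cite{sab} is played by the functional $v \mapsto \tr(K\aug(M)^{-1}v(M))$ on $\Hom_-(\aug, \aug)$.

We have not compared our relative Hochschild class with that of \cite{ms} in general, but the two agree in the example computed there.

\begin{ex}
The standard unknot has $n = 1$ and $N = 0$. Orient it so that $\df_\leg c = 1 + t^{-1}$. Then
\[
M = \begin{pmatrix} t^{-1} & c \\ 0 & 1 \end{pmatrix}, \qquad \phi = t\,dc + ctc\,dy.
\]
As a check, in cyclic forms we have $\df(t\,dc) = \sigma + (tc + ct)\,dy$ and $\df(ctc\,dy) = (tc + ct)\,dy$. As a functional, $\phi$ takes the value $1$ on the four chains
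\[
(\ul{c^+}), \qquad (\ul{c^+}, x^+), \qquad (\ul{y^+}, c^+, c^+), \qquad (\ul{y^+}, c^+, x^+, c^+),
\]
and vanishes on all other basis chains. This is the cochain given at the end of \cite[\S7.4]{ms}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{bc} F. Bourgeois and B. Chantraine, \emph{Bilinearized Legendrian contact homology and the augmentation category}, J. Symplectic Geom. \textbf{12} (2014), 553--583.

\bibitem{bd} C. Brav and T. Dyckerhoff, \emph{Relative Calabi-Yau structures}, Compos. Math. \textbf{155} (2019), 372--412.

\bibitem{cggs} R. Casals, E. Gorsky, M. Gorsky, and J. Simental, \emph{Algebraic weaves and braid varieties}, arXiv:2012.06931.

\bibitem{chv} Yu. Chekanov, \emph{Differential algebra of Legendrian links}, Invent. Math. \textbf{150} (2002), 441--483.

\bibitem{chen} Z. Chen, \emph{$A_\infty$ Sabloff duality via the LSFT algebra}, arXiv:2410.20523.

\bibitem{ees} T. Ekholm, J. Etnyre, and J. Sabloff, \emph{A duality exact sequence for Legendrian contact homology}, Duke Math. J. \textbf{150} (2009), 1--75.

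\bibitem{en} J. Etnyre and L. Ng, \emph{Legendrian contact homology in $\mathbb{R}^3$}, arXiv:1811.10966.

\bibitem{ens} J. Etnyre, L. Ng, and J. Sabloff, \emph{Invariants of Legendrian knots and coherent orientations}, J. Symplectic Geom. \textbf{1} (2002), 321--367.

\bibitem{fr} D. Fuchs and D. Rutherford, \emph{Generating families and Legendrian contact homology in the standard contact space}, J. Topol. \textbf{4} (2011), 190--226.

\bibitem{ganatra} S. Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya category}, Ph.D. thesis, MIT, 2012, arXiv:1304.7312.

\bibitem{gh} M. Gorsky and F. Haiden, \emph{Counting in Calabi-Yau categories, with applications to Hall algebras and knot polynomials}, arXiv:2409.10154.

\bibitem{henry} M. B. Henry, \emph{Connections between Floer-type invariants and Morse-type invariants of Legendrian knots}, Pacific J. Math. \textbf{249} (2011), 77--133.

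\bibitem{kalman} T. K\'alm\'an, \emph{Braid-positive Legendrian links}, Int. Math. Res. Not. (2006), Art. ID 14874.

\bibitem{ks} M. Kontsevich and Y. Soibelman, \emph{Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, Homological mirror symmetry, Lecture Notes in Phys., vol. 757, Springer, 2009, pp. 153--219.

\bibitem{kl} C. Kuo and W. Li, \emph{Relative Calabi-Yau structure on microlocalization}, arXiv:2408.04085.

\bibitem{legout} N. Legout, \emph{Calabi-Yau structure on the Chekanov-Eliashberg algebra of a Legendrian sphere}, Algebr. Geom. Topol. \textbf{25} (2025), 3627--3677.

\bibitem{ms} J. Ma and J. Sabloff, \emph{Weak relative Calabi-Yau structures for Legendrian contact homology}, arXiv:2509.02485.

\bibitem{mellit} A. Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

\bibitem{ng} L. Ng, \emph{Computable Legendrian invariants}, Topology \textbf{42} (2003), 55--82.

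\bibitem{nrssz} L. Ng, D. Rutherford, V. Shende, S. Sivek, and E. Zaslow, \emph{Augmentations are sheaves}, Geom. Topol. \textbf{24} (2020), 2149--2286.

\bibitem{sab} J. Sabloff, \emph{Duality for Legendrian contact homology}, Geom. Topol. \textbf{10} (2006), 2351--2381.

\bibitem{sivek} S. Sivek, \emph{A bordered Chekanov-Eliashberg algebra}, J. Topol. \textbf{4} (2011), 73--104.

\end{thebibliography}

\end{document}
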